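\documentclass[notitlepage,12pt]{article}
\usepackage{amssymb,amsmath,geometry}
\numberwithin{equation}{section}
\allowdisplaybreaks

\def\R{\mathbb{R}}
\def\Rp{\mathbb{R}^n_+}
\def\eps{\varepsilon}
\def\Ds{(-\Delta)^{s}}
\def\E{\mathcal E}
\def\J{\mathcal J}
\def\Hs{\mathcal H_s}
\def\Ss{\mathcal S_s}
\def\Sl{\mathcal S_s^\lambda}
\def\proof{\noindent{\textbf{Proof. }}}
\def\QED{\hfill {$\square$}\goodbreak \medskip}

\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Proposition}[Theorem]{Proposition}
\newtheorem{Corollary}[Theorem]{Corollary}

\begin{document}

\title{Critical Hardy--Sobolev inequalities on half spaces:\\ the exact range of existence of extremals}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
{\small
We give an explicit necessary and sufficient condition for the existence of extremals in the critical Hardy--Sobolev inequality for $\Ds$ on a half-space, for every $s\in(0,\frac n2)$. In particular, we decide in all cases a conjecture of Musina and Nazarov on the dimensions $2s<n<4s$.}

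\medskip

\noindent
\textbf{2020 Mathematics Subject Classification:} 35A23; 35R11; 43A90.
\end{abstract}

\section{Introduction}

Let $n\ge1$, $0<s<\frac n2$, $p=\frac{2n}{n-2s}$ and $\Rp=\{x\in\R^n~|~x_1>0\}$. This paper concerns the best constant
$$
\Sl=\inf_{u\in\mathcal C^\infty_0(\Rp),\ u\ne0}\frac{\E_\lambda(u)}{\|u\|_p^2},\qquad
\E_\lambda(u)=\int\limits_{\R^n}|\xi|^{2s}|\mathcal F[u]|^2\,d\xi-\lambda\int\limits_{\Rp}x_1^{-2s}u^2\,dx,
$$
where $\mathcal F$ is the unitary Fourier transform. For $\lambda=0$ one finds the Sobolev constant $\Ss$ of $\R^n$. Concentrating test functions at an interior point shows that $\Sl\le\Ss$ for any $\lambda$.

The form $\E_\lambda$ is nonnegative as long as $\lambda$ does not exceed the Hardy constant
$$
\Hs=\frac1\pi\,\Gamma\Big(s+\frac12\Big)^2,
$$
see \cite{BD,LY2}. We call $\lambda$ {\em admissible} if $\lambda<\Hs$, or if $\lambda=\Hs$ and $n\ge2$. These are the values for which $\Sl>0$; for the endpoint see \cite{DLV,LY2}. Extremals are sought in the completion $X_\lambda$ of $\mathcal C^\infty_0(\Rp)$ with respect to the norm $\E_\lambda^{1/2}$. Up to a factor, they are weak solutions of
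\begin{equation}
\label{eq:PDE}
\Ds u-\lambda x_1^{-2s}u=|u|^{p-2}u\quad\text{in }\Rp,\qquad u\in X_\lambda.
\end{equation}

For $s\in(0,1)$ and $n\ge4s$, Musina and Nazarov \cite{MN} proved that $\Sl$ is achieved if $0<\lambda<\Hs$. They asked about $\lambda=\Hs$, and conjectured that $\Sl$ is never achieved if $2s<n<4s$. The model for the conjecture is the case $s=1$, $n=3$, where $\Sl=\Ss$ for all admissible $\lambda$ and (\ref{eq:PDE}) has no positive solution \cite{BFL,MS}.

Later, Lu and Yang \cite{LY1,LY2} showed that $\Ss^{\Hs}=\Ss$ if $n\ge3$ and $s\ge\frac{n-1}2$. H.~Chen and R.~Chen \cite{CC} proved for $n\ge2$ that $\Sl$ is achieved whenever $\lambda$ is admissible and $\Sl<\Ss$, which covers $n\ge4s$, $0<\lambda\le\Hs$. They also settled the subcritical exponents. For integer $s$ see in addition \cite{LT}. For $2s<n<4s$, the determination of the set of $\lambda$ such that $\Sl<\Ss$ is listed in \cite{CC} as an open problem.

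To state the answer we put, for $\tau>0$,
$$
P(\tau)=\frac{|\Gamma(s+\frac12+i\tau)|^2}{|\Gamma(\frac12+i\tau)|^2},\qquad
\mu(\tau)=\frac{|\Gamma(\frac{n-1}2+i\tau)|^2}{|\Gamma(i\tau)|^2}.
$$
Thus $\mu=1$, $\tau\tanh\pi\tau$, $\tau^2$ for $n=1,2,3$ respectively, and $P$ increases from $P(0)=\Hs$ to infinity. For admissible $\lambda\ge0$ we define
\begin{equation}
\label{eq:M}
M(\lambda)=M_{n,s}(\lambda)=\int\limits_0^\infty\frac{\lambda\,\mu(\tau)\,d\tau}{P(\tau)\big(P(\tau)-\lambda\big)}-\frac{\Gamma(\frac n2)^2}{(n-2s)\,\Gamma(s)^2}.
\end{equation}
Since $P\sim\tau^{2s}$ and $\mu\sim\tau^{n-1}$ at infinity, $M(\lambda)$ is finite if $n<4s$, while $M(\lambda)=+\infty$ if $n\ge4s$ and $\lambda>0$.

\begin{Theorem}
\label{T:main}
Let $n\ge1$, $0<s<\frac n2$, and let $\lambda$ be admissible. The following are equivalent.
\begin{itemize}
\item[$i)$] $\lambda>0$ and $M(\lambda)>0$;
\item[$ii)$] $\Sl<\Ss$;
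\item[$iii)$] $\Sl$ is achieved in $X_\lambda$;
\item[$iv)$] problem (\ref{eq:PDE}) has a nontrivial nonnegative solution.
\end{itemize}
\end{Theorem}

The next result describes the sign of $M$. We put $s_1=\frac12$.

\begin{Theorem}
\label{T:threshold}
For $n\ge2$ the function $s\mapsto M_{n,s}(\Hs)$ has exactly one zero $s_n$ in $(\frac n4,\frac n2)$. Moreover, the following holds for $n\ge1$.
\begin{itemize}
\item[$i)$] If $\frac n4<s<s_n$, then $M$ has exactly one zero $\lambda^*\in(0,\Hs)$. For admissible $\lambda$, the constant $\Sl$ is achieved if and only if $\lambda>\lambda^*$.
\item[$ii)$] If $s_n\le s<\frac n2$, then for all $\lambda\le\Hs$ we have $\Sl=\Ss$, and $\Sl$ is not achieved.
\item[$iii)$] $s_3=1$, and $s_n<\frac{n+1}4$ for $n\ge4$.
\end{itemize}
\end{Theorem}

Hence the conjecture in \cite{MN} fails for $n=1$ and all $s\in(\frac14,\frac12)$, for $n=3$ and all $s\in(\frac34,1)$, and for $n=2$ and $s\in(\frac12,s_2)$. It is true for $n=2$ and $s\in[s_2,1)$. The range $s\ge\frac{n-1}2$ of Lu and Yang is replaced by the optimal range $s\ge s_n$. In particular, the analogue of the conjecture holds for all integer orders.

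\begin{Corollary}
\label{C:integer}
Let $k\ge1$ be an integer and $n>2k$. The best constant $\mathcal S_k^{\mathcal H_k}$ in the Hardy--Sobolev--Maz'ya inequality of order $k$ equals $\mathcal S_k$ if and only if $n<4k$. It is achieved if and only if $n\ge4k$.
\end{Corollary}

The dimensions $2k<n<4k$ are the critical dimensions of Pucci and Serrin \cite{PS}. For $2k+2\le n<4k$, Corollary \ref{C:integer} contradicts an assertion in \cite{LY1} that is used in \cite{LT}. We discuss this in Section \ref{S:remarks}.

Up to a positive factor, $M(\lambda)$ is the regular part on the diagonal of the Green function. The role of this quantity in low dimensions is well known, see \cite{BN,Dr}, and \cite{DK} for $s\in(0,1)$ and bounded potentials on bounded domains. The idea of comparing the Green function pointwise with the Riesz kernel comes from \cite{BFL} and is also used in \cite{LY1,LY2}. Our main new tool is the identity in Lemma \ref{L:key}. It shows that if $M(\lambda)\le0$, then the quotient of these two kernels is a decreasing function of the hyperbolic distance. So the sign at the diagonal controls the comparison everywhere.

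Section \ref{S:proofs} contains the proofs. In Section \ref{S:remarks} we also apply Theorem \ref{T:main} to the regional fractional Laplacian, and list two open problems.

\bigskip
\noindent
{\bf Notation.}
{\small We write $\|\cdot\|_r$ for the norm in $L^r(\Rp,dx)$, $\E_\lambda(\cdot,\cdot)$ for the scalar product in $X_\lambda$, $e_1=(1,0,\dots,0)$, and $F$ for the Gauss hypergeometric function. We put
$$
q=\frac p{p-1},\quad a=\frac n2-s,\quad \nu=\frac{n-1}2,\quad
\omega=\frac2{(4\pi)^{n/2}\,\Gamma(\frac n2)},\quad
\kappa=\frac{\Gamma(\frac n2)}{(4\pi)^{n/2}\,\Gamma(s)^2}.
$$
The metric $x_1^{-2}|dx|^2$ turns $\Rp$ into the hyperbolic space $\mathbb H^n$, with volume element $dV=x_1^{-n}dx$ and distance $\rho$. Radial kernels are written as functions of
$$
\sigma=\sigma(x,y)=\sinh^2\frac{\rho(x,y)}2=\frac{|x-y|^2}{4x_1y_1},
$$
and $D$ denotes the operator $\sigma\frac d{d\sigma}+a$. The letter $c$ stands for positive constants that may change from line to line.}

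\section{Proofs}
\label{S:proofs}

We first collect the known facts that we need. The operator $L=-\Delta_{\mathbb H^n}-\nu^2$ has purely continuous spectrum $[0,\infty)$ in $L^2(dV)$. Its spherical functions are
$$
\varphi_\tau(\sigma)=F\big(\nu+i\tau,\nu-i\tau;\tfrac n2;-\sigma\big),\qquad |\varphi_\tau|\le1\quad\text{for }\tau\in\R.
$$
We use two standard formulae, see \cite{He,Ko}. First, if $m$ is bounded and $m\mu\in L^1(0,\infty)$, then $m(\sqrt L)$ has the kernel
\begin{equation}
\label{eq:inversion}
\omega\int\limits_0^\infty m(\tau)\varphi_\tau(\sigma)\mu(\tau)\,d\tau.
\end{equation}
Second, let $g(\sigma)\ge0$ be a kernel whose Abel transform
$$
\mathcal Ag(t)=\int\limits_{\R^{n-1}}g\Big(\sinh^2\frac t2+\frac{|z|^2}4\Big)dz
$$
is integrable on $\R$ (for $n=1$ there is no integration in $z$). Then $g$ is the kernel of $m(\sqrt L)$ with $m(\tau)=\int_\R e^{i\tau t}\mathcal Ag(t)\,dt$.

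Next, we identify $u$ with $v=x_1^au$, so that $\|u\|_p=\|v\|_{L^p(dV)}$. For $u\in\mathcal C^\infty_0(\Rp)$ one has
\begin{equation}
\label{eq:conformal}
\E_\lambda(u)=\big\langle(P(\sqrt L)-\lambda)v,v\big\rangle_{L^2(dV)},
\end{equation}
and for admissible $\lambda$
\begin{equation}
\label{eq:PS}
\E_\lambda(u)\ge c\,\|v\|^2_{L^r(dV)},\qquad 2<r\le p.
\end{equation}
For $n\ge2$ both facts are proved in \cite{LY2}. For $n=1$, (\ref{eq:conformal}) follows from the Plancherel theorem for the Mellin transform and from
$$
\int\limits_0^\infty\xi^{z-1}\mathcal F[u](\pm\xi)\,d\xi=\frac{\Gamma(z)e^{\mp i\pi z/2}}{\sqrt{2\pi}}\int\limits_0^\infty x^{-z}u\,dx,\qquad z=s+\frac12+i\tau,
$$
because $P(\tau)=\frac1\pi|\Gamma(z)|^2\cosh\pi\tau$. Then (\ref{eq:PS}) follows by interpolating the Hardy and Sobolev inequalities. If $n=1$ and $\lambda=\Hs$, dilating $v$ in the variable $\log x$ shows that $\Sl=0$.

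Since $P(\tau)\asymp(1+\tau^2)^s$ and $\mathbb H^n$ is complete, $\mathcal C^\infty_0$ is a form core for $P(\sqrt L)$. The natural map $X_\lambda\to L^p$ is injective. Indeed, for $\phi\in\mathcal C^\infty_0(\Rp)$ we have $\Ds\phi-\lambda x_1^{-2s}\phi\in L^q$, so $\E_\lambda(\cdot,\phi)$ is continuous in the $L^p$ norm.

Finally, the classical formula
\begin{equation}
\label{eq:Rb}
R_b(\tau):=\frac{|\Gamma(b+i\tau)|^2}{\Gamma(b)^2}=\prod_{k=0}^\infty\Big(1+\frac{\tau^2}{(b+k)^2}\Big)^{-1},\qquad b>0,
\end{equation}
gives
\begin{equation}
\label{eq:product}
Q_s(\tau):=\frac{P(\tau)}{\Hs}=\prod_{k=0}^\infty\frac{1+\tau^2/(k+\frac12)^2}{1+\tau^2/(k+\frac12+s)^2}.
\end{equation}
In particular, $Q_s(\tau)$ is strictly increasing in $\tau>0$ and in $s$, and $P(\tau)-\Hs\asymp\tau^2$ near the origin. Note also that $\mu(\tau)=O(\tau^2)$ near the origin if $n\ge2$.

\medskip

Our first lemma is a compactness statement based on the frequency splitting used in \cite{CC}. Let $\Pi_R$ be the spectral projection of $\sqrt L$ onto $[0,R]$. By (\ref{eq:conformal}) it extends to an orthogonal projection in $X_\lambda$.

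\begin{Lemma}
\label{L:compact}
Let $\lambda$ be admissible and $R>0$. For $u\in X_\lambda$ and $v=x_1^au$ we have
\begin{equation}
\label{eq:split}
\sup|\Pi_Rv|^2\le c(R)\,\E_\lambda(u),\qquad \|v-\Pi_Rv\|^2_{L^2(dV)}\le\frac{\E_\lambda(u)}{P(R)-\lambda}.
\end{equation}
If $u_h\to0$ weakly in $X_\lambda$, then $u_h\to0$ in $L^2_{\rm loc}(\Rp)$, and $\int V_hu_h^2\,dx\to0$ for any sequence $V_h$ that converges in $L^{n/2s}(\Rp)$.
\end{Lemma}

\proof
By (\ref{eq:inversion}) and the Cauchy--Schwarz inequality, the first estimate holds with $c(R)=\omega\int_0^R(P-\lambda)^{-1}\mu\,d\tau<\infty$. The second one is immediate from (\ref{eq:conformal}).

If $u_h\to0$ weakly, then $\Pi_Rv_h$ is uniformly bounded and tends to zero pointwise, while $v_h-\Pi_Rv_h$ is uniformly small in $L^2(dV)$ for large $R$. Hence $u_h\to0$ in $L^2_{\rm loc}(\Rp)$. For the last claim, approximate $\lim V_h$ in $L^{n/2s}$ by bounded functions with compact support in $\Rp$, and use that $u_h$ is bounded in $L^p$.
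\QED

For $f\in L^q(\Rp)$ we define $Tf\in X_\lambda$ by $\E_\lambda(Tf,\phi)=\int f\phi\,dx$ for all $\phi\in X_\lambda$, and we put
\begin{equation}
\label{eq:dual}
\J(f)=\int fTf\,dx=\E_\lambda(Tf)=\sup_{\phi\ne0}\frac{(\int f\phi\,dx)^2}{\E_\lambda(\phi)}.\quad\text{Then}\quad
\sup_{f\ne0}\frac{\J(f)}{\|f\|_q^2}=\frac1{\Sl}.
\end{equation}
We also introduce the kernels
$$
G_0(\sigma)=\kappa\int\limits_1^\infty\frac{r^{a-1}dr}{(1+r\sigma)^{n/2}},\qquad
K(\sigma)=\kappa\int\limits_0^\infty\frac{r^{a-1}dr}{(1+r\sigma)^{n/2}}=\frac{\Gamma(a)\,\sigma^{-a}}{(4\pi)^{n/2}\Gamma(s)}.
$$
The function
$$
I(x-y):=(x_1y_1)^{-a}K(\sigma(x,y))=\frac{\Gamma(a)}{4^s\pi^{n/2}\Gamma(s)}\,|x-y|^{2s-n}
$$
is the fundamental solution of $\Ds$, and $G_0$ is a form of Boggio's kernel, see \cite{DG}. Clearly,
\begin{equation}
\label{eq:G0}
DK=0,\qquad DG_0=-\kappa(1+\sigma)^{-n/2},\qquad \lim_{\sigma\to0}(K-G_0)=\frac\kappa a=\frac{\omega\,\Gamma(\frac n2)^2}{(n-2s)\Gamma(s)^2}.
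\end{equation}

\begin{Lemma}
\label{L:Green}
Let $\lambda\ge0$ be admissible and $w=\frac1{P-\lambda}-\frac1P=\frac\lambda{P(P-\lambda)}$. There is a kernel $W_\lambda(\sigma)\ge0$, with $W_0=0$, such that $G_\lambda=G_0+W_\lambda$ and $\Phi_\lambda=G_\lambda/K$ satisfy
\begin{gather}
\label{eq:J}
\J(f)=\iint\limits_{\Rp\times\Rp}I(x-y)\,\Phi_\lambda(\sigma(x,y))f(x)f(y)\,dxdy,\qquad f\in L^q(\Rp),\\
\label{eq:mass}
\lim_{\sigma\to0}\big(G_\lambda(\sigma)-K(\sigma)\big)=\omega M(\lambda).
\end{gather}
If $n<4s$, then $W_\lambda=\omega\int_0^\infty w\varphi_\tau\mu\,d\tau$.
\end{Lemma}

\proof
We first check that $G_0$ is the kernel of $P(\sqrt L)^{-1}$. Integration in $z$ gives
$$
\mathcal AG_0(t)=\frac1{2\Gamma(s)^2}\int\limits_1^\infty\frac{r^{-s-\frac12}\,dr}{\sqrt{1+r\sinh^2\frac t2}}
=\frac{e^{-|t|/2}}{\Gamma(s)^2}\int\limits_0^1\big[(1-y)(1-e^{-|t|}y)\big]^{s-1}dy,
$$
where we substituted $1/r=(1-y)(1-e^{-|t|}y)$. The right-hand side is the convolution of $k(t)=\Gamma(s)^{-1}e^{-t/2}(1-e^{-t})^{s-1}\mathbf 1_{t>0}$ with $k(-t)$. Since
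$$
\int\limits_\R e^{-i\tau t}k(t)\,dt=\frac{\Gamma(\frac12+i\tau)}{\Gamma(s+\frac12+i\tau)},
$$
the multiplier associated with $G_0$ is $1/P$.

The reciprocal of each factor in (\ref{eq:product}) is a completely monotone function of $\tau^2$. So the same is true for $1/P$ and for $w=\sum_{j\ge1}\lambda^jP^{-j-1}$. As $w$ vanishes at infinity, Bernstein's theorem gives $w(\tau)=\int_{(0,\infty)}e^{-t\tau^2}d\eta(t)$ for a measure $\eta\ge0$. We put $W_\lambda=\int H_t\,d\eta(t)$, where $H_t>0$ is the kernel of $e^{-tL}$. By (\ref{eq:inversion}) we have $H_t(\sigma)\le H_t(0)$, and Fatou's lemma gives
$$
\lim_{\sigma\to0}W_\lambda(\sigma)=\int H_t(0)\,d\eta(t)=\omega\int\limits_0^\infty w\mu\,d\tau\in[0,\infty].
$$
Together with (\ref{eq:G0}) this proves (\ref{eq:mass}). If $n<4s$ the last integral is finite, and the formula for $W_\lambda$ follows by Fubini's theorem.

Let $f\ge0$ be bounded with compact support in $\Rp$. By (\ref{eq:conformal}), (\ref{eq:dual}) and the spectral theorem, $\J(f)$ is the quadratic form of $(P(\sqrt L)-\lambda)^{-1}$ evaluated at $x_1^{n-a}f$. This is (\ref{eq:J}). Monotone convergence and polarization extend (\ref{eq:J}) to all $f\in L^q$.
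\QED

For $\zeta\in\mathbb C$ we now put
$$
\chi_\zeta=F\big(i\zeta,-i\zeta;\tfrac n2;-\sigma\big),\qquad
\psi_\zeta=F\big(\tfrac n2+i\zeta,\tfrac n2-i\zeta;\tfrac n2;-\sigma\big)=(1+\sigma)^{-n/2}\chi_\zeta.
$$
Both are even and entire in $\zeta$, and $\chi_0\equiv1$. In the variable $\rho$ the hypergeometric equation reads
$$
\chi''+\frac{n-1}{\sinh\rho}\,\chi'+\zeta^2\chi=0,\qquad\chi(0)=1,\quad\chi'(0)=0.
$$
The quantity $N=|\chi'|^2+|\zeta|^2|\chi|^2$ satisfies $N'\le2|\zeta|N$, and $N'\le0$ if $\zeta$ is real. For $\zeta=i\beta$ the equation is $(\chi'\tanh^{n-1}\frac\rho2)'=\beta^2\chi\tanh^{n-1}\frac\rho2$. Therefore
\begin{equation}
\label{eq:chi}
|\chi_\zeta|\le e^{|\zeta|\rho},\qquad |\chi_\xi|\le1\ \text{ for }\xi\in\R,\qquad \chi_{i\beta}>1\ \text{ for }\beta,\rho>0.
\end{equation}

\begin{Lemma}
\label{L:key}
Let $n<4s$ and let $\lambda>0$ be admissible. Let $\beta\in(0,\frac12]$ be defined by $P(i(\frac12-\beta))=\lambda$. Then $G_\lambda\in\mathcal C^1(0,\infty)$. There are a positive function $Z_\lambda\in L^1(\R)$ and a number $C_\lambda$, having the sign of $s-\beta$, such that
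\begin{gather}
\label{eq:key}
(1+\sigma)^{n/2}DG_\lambda(\sigma)=\omega\Big(\int\limits_\R Z_\lambda(\xi)\chi_\xi(\sigma)\,d\xi-C_\lambda\chi_{i\beta}(\sigma)\Big),\\
\label{eq:key0}
aM(\lambda)=\int\limits_\R Z_\lambda(\xi)\,d\xi-C_\lambda.
\end{gather}
In particular, if $M(\lambda)\le0$ then $\Phi_\lambda'<0$ on $(0,\infty)$.
\end{Lemma}

\proof
In Steps 1--3 we assume $\lambda<\Hs$.

\smallskip
\noindent{\em Step 1: the symbol in the strip $\Sigma=\{0\le{\rm Im}\,\tau\le\frac12\}$.}
The function
$$
P(\tau)=\frac1\pi\,\Gamma\big(s+\tfrac12+i\tau\big)\Gamma\big(s+\tfrac12-i\tau\big)\cosh\pi\tau
$$
is holomorphic near $\Sigma$, and $|P|\sim|\tau|^{2s}$ at infinity in $\Sigma$. Its only zero in $\Sigma$ is the simple zero $i/2$. By (\ref{eq:product}), $h(\alpha):=P(i\alpha)$ decreases from $\Hs$ to $0$ on $[0,\frac12]$, with $h'<0$ on $(0,\frac12]$ and $h''(0)<0$. Thus $\beta$ is well defined, and we put $\alpha=\frac12-\beta$.

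We claim that the simple zero $i\alpha$ is the only zero of $P-\lambda$ in $\Sigma$. There is none on the real axis. If $\tau=\xi+i\delta$ with $\xi>0$, $0<\delta\le\frac12$, then for $b\ge\frac12$
$$
\vartheta(b):=\arg(\tau^2+b^2)=\int\limits_{b-\delta}^{b+\delta}\frac{\xi\,dt}{\xi^2+t^2}
$$
is positive and strictly decreasing in $b$, and $\sum_{k\ge0}\vartheta(k+\frac12)\le\frac\pi2$. Hence
$$
\arg P(\tau)=\sum_{k\ge0}\big[\vartheta(k+\tfrac12)-\vartheta(k+\tfrac12+s)\big]\in\big(0,\tfrac\pi2\big),
$$
and $P(\tau)$ is not real. The case $\xi<0$ is symmetric, so the claim is proved.

On the upper edge of $\Sigma$ we have
\begin{equation}
\label{eq:edge}
P\big(\xi+\tfrac i2\big)=(\xi+is)A(\xi),\qquad A(\xi)=\frac1\pi|\Gamma(s+i\xi)|^2\sinh\pi\xi.
\end{equation}
Here $A$ is real and odd, and $A'(0)=\Gamma(s)^2$.

\smallskip
\noindent{\em Step 2: a shift of contour.}
The relation $(\sigma\frac d{d\sigma}+b)F(b,b';\frac n2;-\sigma)=bF(b+1,b';\frac n2;-\sigma)$, applied with $b=\nu\pm i\tau$, gives
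$$
D\varphi_\tau=d(\tau)\psi_{\tau-i/2}+d(-\tau)\psi_{-\tau-i/2},\qquad d(\tau)=\frac{(\frac12-s+i\tau)(\nu+i\tau)}{2i\tau}.
$$
For $\eps>0$ let $W^\eps=\omega\int_0^\infty e^{-\eps\tau^2}w\varphi_\tau\mu\,d\tau$. Since $w$ and $\mu$ are even,
$$
DW^\eps=\omega\int\limits_\R e^{-\eps\tau^2}w(\tau)E(\tau)\psi_{\tau-i/2}\,d\tau,
$$
where
$$
E(\tau)=d(\tau)\mu(\tau)=\frac1{2\pi i}\big(\tfrac12-s+i\tau\big)\Gamma(\nu+1+i\tau)\Gamma(\nu-i\tau)\sinh\pi\tau.
$$
The function $E$ is holomorphic near $\Sigma$ (for $n=1$ the singularity at $0$ is removable), and it grows polynomially in $\Sigma$. Moreover,
$$
E\big(\xi+\tfrac i2\big)=(i\xi-s)B(\xi),\qquad B(\xi)=\frac1{2\pi}\big|\Gamma\big(\tfrac n2+i\xi\big)\big|^2\cosh\pi\xi\asymp(1+|\xi|)^{n-1}.
$$
By (\ref{eq:chi}) and the Gaussian factor, we may move the contour to ${\rm Im}\,\tau=\frac12$. By Step 1 the only poles of $w$ in $\Sigma$ are $i\alpha$, in the interior, and $i/2$, on the new contour. Using $P'(i\alpha)=i|h'(\alpha)|$ and $P'(\frac i2)=is\Gamma(s)^2$ we find
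\begin{gather*}
-2\pi i\,\mathop{\rm Res}_{i\alpha}(wE)=(s-\beta)\,\Gamma\big(\tfrac n2+\beta\big)\Gamma\big(\tfrac n2-\beta\big)\frac{\sin\pi\alpha}{|h'(\alpha)|}=:C_\lambda,\\
\pi i\,\mathop{\rm Res}_{i/2}(wE)=\frac{\pi B(0)}{\Gamma(s)^2}=\frac\kappa\omega.
\end{gather*}
Therefore, with $g(\xi)=(i\xi-s)\,w(\xi+\frac i2)$,
\begin{equation}
\label{eq:shift}
DW^\eps=\omega e^{\eps/4}\,{\rm p.v.}\!\int\limits_\R e^{-\eps\xi^2-i\eps\xi}g(\xi)B(\xi)\psi_\xi\,d\xi-\omega C_\lambda e^{\eps\alpha^2}\psi_{i\beta}+\kappa e^{\eps/4}\psi_0.
\end{equation}

\smallskip
\noindent{\em Step 3: positivity.}
By (\ref{eq:edge}),
$$
g(\xi)=\frac{i(\xi+is)}{(\xi+is)A(\xi)-\lambda}-\frac i{A(\xi)}.
$$
Hence $g(-\xi)=\overline{g(\xi)}$ and
$$
{\rm Re}\,g(\xi)=\frac{\lambda s}{|(\xi+is)A(\xi)-\lambda|^2}>0.
$$
We put $Z_\lambda=B\,{\rm Re}\,g$. This function is continuous and is $O(|\xi|^{n-1-4s})$ at infinity, so it is integrable. The principal value in (\ref{eq:shift}) equals
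$$
\int\limits_\R e^{-\eps\xi^2}\cos(\eps\xi)Z_\lambda\psi_\xi\,d\xi+\int\limits_\R e^{-\eps\xi^2}\sin(\eps\xi)B\,{\rm Im}\,g\ \psi_\xi\,d\xi.
$$
We have $|g|\le c/|\xi|$ for $|\xi|\le1$ and $|g|\le c|\xi|^{1-4s}$ for $|\xi|\ge1$. So the second integrand is bounded by $c\eps$ for $|\xi|\le1$, and by $c\,\eps\xi^2e^{-\eps\xi^2}|\xi|^{n-1-4s}$ for $|\xi|\ge1$. By dominated convergence the second integral tends to $0$ as $\eps\to0$, uniformly in $\sigma$.

Thus $DW^\eps$ converges locally uniformly, while $W^\eps\to W_\lambda$ uniformly. It follows that $W_\lambda\in\mathcal C^1(0,\infty)$ and
$$
DW_\lambda=\omega\int\limits_\R Z_\lambda\psi_\xi\,d\xi-\omega C_\lambda\psi_{i\beta}+\kappa\psi_0.
$$
Adding $DG_0=-\kappa\psi_0$ we obtain (\ref{eq:key}).

\smallskip
\noindent{\em Step 4: conclusion.}
If $n\ge2$, let $\lambda\uparrow\Hs$. Then $W_\lambda\to W_{\Hs}$ uniformly, $Z_\lambda\to Z_{\Hs}$ in $L^1(\R)$ and $\beta\to\frac12$. Also, $C_\lambda$ has a finite positive limit, because $s>\frac12$ and $\sin(\pi\alpha)/|h'(\alpha)|\to\pi/|h''(0)|$. So (\ref{eq:key}) holds for $\lambda=\Hs$ as well.

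Since $DK=0$ and $G_\lambda-K$ is bounded near the origin,
$$
(G_\lambda-K)(\sigma)=\sigma^{-a}\int\limits_0^\sigma t^{a-1}DG_\lambda(t)\,dt.
$$
Letting $\sigma\to0$ and using (\ref{eq:mass}) and (\ref{eq:key}) we get (\ref{eq:key0}).

Finally, let $M(\lambda)\le0$. Then $C_\lambda>0$ by (\ref{eq:key0}), and (\ref{eq:chi}) gives
$$
(1+\sigma)^{n/2}DG_\lambda(\sigma)<\omega\Big(\int\limits_\R Z_\lambda\,d\xi-C_\lambda\Big)=\omega aM(\lambda)\le0\qquad\text{for }\sigma>0.
$$
It remains to notice that $\sigma\Phi_\lambda'=DG_\lambda/K$.
\QED

The last lemma is of Pohozaev type. As in \cite{RS}, we use a one-sided variation of the domain, here the translations in the direction $e_1$. Lemma \ref{L:compact} replaces any regularity assumption on the solution.

\begin{Lemma}
\label{L:Poh}
Let $\lambda$ be admissible.
\begin{itemize}
\item[$i)$] If $\lambda<0$, then (\ref{eq:PDE}) has no nontrivial solution.
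\item[$ii)$] If $\lambda\ge0$ and $\Phi_\lambda\in\mathcal C^1(0,\infty)$ satisfies $\Phi_\lambda'<0$, then (\ref{eq:PDE}) has no nontrivial nonnegative solution.
\end{itemize}
\end{Lemma}

\proof
Let $u\neq0$ be a solution, extended by zero to $\R^n$, and let $f=|u|^{p-2}u$, so that $u=Tf$. For small $t>0$ we put $u_t=u(\cdot-te_1)$ and $f_t=f(\cdot-te_1)$. In both cases we construct $z_t\in X_\lambda$ and $V_t$ such that
\begin{equation}
\label{eq:claim}
ct\le\E_\lambda(z_t)\le\int V_tz_t^2\,dx,\qquad z_t/\E_\lambda(z_t)^{1/2}\to0\ \text{ weakly in }X_\lambda,
\end{equation}
and $V_t$ converges in $L^{n/2s}$ as $t\to0$. This contradicts Lemma \ref{L:compact}.

$i)$ Let $z_t=u_t-u$ and $V_t=(p-1)(|u|+|u_t|)^{p-2}$. By Fatou's lemma,
$$
\E_\lambda(u)-\E_\lambda(u_t)=|\lambda|\int\big(x_1^{-2s}-(x_1+t)^{-2s}\big)u^2\,dx\ge ct.
$$
Since $\|u_t\|_p=\|u\|_p$, Taylor's formula gives $-2\int fz_t\,dx\le\int V_tz_t^2\,dx$. Hence
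$$
\E_\lambda(z_t)=\E_\lambda(u_t)-\E_\lambda(u)-2\int fz_t\,dx\le-ct+\int V_tz_t^2\,dx.
$$
The last integral is at most $c\,\E_\lambda(z_t)$ by the H\"older inequality and (\ref{eq:PS}), so both inequalities in (\ref{eq:claim}) follow. The weak convergence holds because $\int z_t\phi\,dx=O(t)$ for any $\phi\in\mathcal C^\infty_0(\Rp)$.

$ii)$ Now $f\ge0$. Let $z_t=T(f_t-f)$ and $V_t=(q-1)^{-1}(f+f_t)^{2-q}$, and note that $\frac q{2-q}=\frac n{2s}$. The function $t\mapsto\sigma(x+te_1,y+te_1)$ has negative derivative for $x\neq y$, while $I(x-y)$ is unchanged by the translation. So (\ref{eq:J}), the assumption $\Phi'_\lambda<0$ and Fatou's lemma give $\J(f_t)-\J(f)\ge ct$.

Next, $u=f^{q-1}$, $1<q<2$ and $\|f_t\|_q=\|f\|_q$. Hence Taylor's formula gives
$$
2\int u(f_t-f)\,dx\le-Y_t,\qquad Y_t:=\int\limits_{\{V_t>0\}}\frac{(f_t-f)^2}{V_t}\,dx.
$$
Therefore
$$
ct\le\J(f_t)-\J(f)=2\int u(f_t-f)\,dx+\E_\lambda(z_t)\le\E_\lambda(z_t)-Y_t.
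$$
By the Cauchy--Schwarz inequality,
$$
\E_\lambda(z_t)^2=\Big(\int(f_t-f)z_t\,dx\Big)^2\le Y_t\int V_tz_t^2\,dx\le\E_\lambda(z_t)\int V_tz_t^2\,dx.
$$
This proves both inequalities in (\ref{eq:claim}). The weak convergence holds because $\E_\lambda(z_t,\phi)=\int(f_t-f)\phi\,dx=O(t)$ for any $\phi\in\mathcal C^\infty_0(\Rp)$.
\QED

\noindent{\bf Proof of Theorem \ref{T:main}.}
$i)\Rightarrow ii)$. By (\ref{eq:mass}) there are $\delta>0$ and a ball $\Omega\Subset\Rp$ centered at $e_1$ such that $I\Phi_\lambda\ge I+\delta$ on $\Omega\times\Omega$. Consider the Sobolev extremals
$$
U_\eps(x)=c\,\eps^{a}\big(\eps^2+|x-e_1|^2\big)^{-a},\qquad\int\limits_{\R^n}U_\eps^p\,dx=1.
$$
They satisfy $I*U_\eps^{p-1}=U_\eps/\Ss$, see \cite{Li}. For $f=U_\eps^{p-1}\mathbf 1_\Omega$ we have $\|f\|_q\le1$ and
$$
\J(f)\ge\frac1\Ss-\frac2\Ss\int\limits_{\R^n\setminus\Omega}U_\eps^p\,dx+\delta\Big(\int f\,dx\Big)^2\ge\frac1\Ss-O(\eps^n)+c\,\eps^{n-2s}.
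$$
Taking $\eps$ small we get $\Sl<\Ss$ from (\ref{eq:dual}).

\smallskip
$ii)\Rightarrow iii)$. For $n\ge2$ this is proved in \cite{CC}. We recall the argument, which works for $n=1$ too. Necessarily $\lambda>0$. Fix $R$ such that $\Sl<(1-\lambda/P(R))\Ss$, and take a minimizing sequence $u_h\in\mathcal C^\infty_0(\Rp)$ with $\|u_h\|_p=1$.

Suppose that $\sup|\Pi_Rv_h|\to0$ along a subsequence. By (\ref{eq:PS}), $\Pi_Rv_h$ is bounded in $L^r(dV)$ for some $r<p$, so it tends to $0$ in $L^p(dV)$. Since $P-\lambda\ge(1-\lambda/P(R))P$ on $[R,\infty)$, the Sobolev inequality gives
$$
\E_\lambda(u_h)\ge\Big(1-\frac\lambda{P(R)}\Big)\Ss\,\|v_h-\Pi_Rv_h\|^2_{L^p(dV)}=\Big(1-\frac\lambda{P(R)}\Big)\Ss+o(1),
$$
which is impossible.

Composing $v_h$ with isometries of $\mathbb H^n$, we may therefore assume $|\Pi_Rv_h(e_1)|\ge c$. By Lemma \ref{L:compact}, a subsequence of $u_h$ converges weakly and almost everywhere to some $u\ne0$. Put $\ell=\|u\|_p^p\in(0,1]$. The Brezis--Lieb lemma \cite{BL} gives
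$$
\Sl\ge\E_\lambda(u)+\Sl(1-\ell)^{2/p}\ge\Sl\big(\ell^{2/p}+(1-\ell)^{2/p}\big).
$$
Hence $\ell=1$ and $u$ is an extremal.

\smallskip
$iii)\Rightarrow iv)$. A suitable multiple $u$ of an extremal solves (\ref{eq:PDE}), so $\lambda\ge0$ by Lemma \ref{L:Poh}. The function $f=|u|^{p-2}u$ achieves the supremum of $\J(f)/\|f\|_q^2$, hence $\J(|f|)\le\J(f)$. The kernel in (\ref{eq:J}) is positive, so $u$ does not change sign.

\smallskip
$iv)\Rightarrow i)$. Assume that $i)$ fails. If $\lambda<0$ we use the first part of Lemma \ref{L:Poh}. If $\lambda=0$, then $\Phi_0'<0$ by (\ref{eq:G0}). If $\lambda>0$ and $M(\lambda)\le0$, then $n<4s$, and $\Phi_\lambda'<0$ by Lemma \ref{L:key}. In the last two cases the second part of Lemma \ref{L:Poh} shows that $iv)$ fails.
\QED

The equality $\Sl=\Ss$ for $M(\lambda)\le0$ can also be seen without Lemma \ref{L:Poh}. Indeed, $\Phi_\lambda$ decreases from $\Phi_\lambda(0^+)=1$, so $0<\Phi_\lambda<1$. By (\ref{eq:J}) and the sharp Hardy--Littlewood--Sobolev inequality \cite{Li}, $\J(f)<\|f\|_q^2/\Ss$ for all $f\ne0$.

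\bigskip
\noindent{\bf Proof of Theorem \ref{T:threshold}.}
For $\frac n4<s<\frac n2$ and $\theta\in[0,1]$, with $\theta<1$ if $n=1$, we put
\begin{equation}
\label{eq:m}
m(s,\theta)=\Hs M_{n,s}(\theta\Hs)=\int\limits_0^\infty\frac{\theta\,\mu\,d\tau}{Q_s(Q_s-\theta)}-\frac{\Gamma(\frac n2)^2}{\pi(n-2s)}\cdot\frac{\Gamma(s+\frac12)^2}{\Gamma(s)^2}.
\end{equation}
This function is continuous and strictly increasing in $\theta$, and $m(s,0)<0$. It is strictly decreasing in $s$, because $Q_s$ and $\Gamma(s+\frac12)/\Gamma(s)$ increase with $s$. For $\theta>0$ it tends to $+\infty$ as $s\downarrow\frac n4$, by monotone convergence, and to $-\infty$ as $s\uparrow\frac n2$. If $n=1$, then $m(s,\theta)\to+\infty$ as $\theta\uparrow1$. These facts and Theorem \ref{T:main} prove the existence and uniqueness of $s_n$, as well as $i)$ and $ii)$.

If $n=3$ and $s=1$, then $P=\tau^2+\frac14$, and both terms in (\ref{eq:M}) equal $\frac\pi4$ at $\lambda=\frac14$. Thus $s_3=1$.

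Now let $n\ge4$ and $s=\frac{n+1}4\ge\frac54$, so that $\nu=n-2s=2s-1$. We have to show that $M(\Hs)<0$. Since $Q_s\ge Q_1=1+4\tau^2$,
$$
\frac{Q_s}{Q_s-1}\le\frac{\tau^2+\frac14}{\tau^2}.
$$
By (\ref{eq:Rb}) the function $b\mapsto\log R_b(\tau)$ is concave, hence $R_\nu R_2\le R_{s+1/2}^2$. Moreover,
$$
P=\Hs R_{s+1/2}\cosh\pi\tau,\qquad\mu=\frac{\Gamma(\nu)^2}\pi R_\nu\,\tau\sinh\pi\tau,\qquad R_2=\frac{\pi\tau(1+\tau^2)}{\sinh\pi\tau}.
$$
Combining these facts we get
$$
\int\limits_0^\infty\frac{\Hs\,\mu\,d\tau}{P(P-\Hs)}\le\frac{\Gamma(2s-1)^2}{\pi\,\Gamma(s+\frac12)^2}\,\Lambda,\qquad
\Lambda=\int\limits_0^\infty\Big(\frac1{4\tau^2}+\frac3{4(1+\tau^2)}\Big)\tanh^2\pi\tau\,d\tau.
$$
The inequality $\tanh\pi\tau\le\min\{1,\pi\tau\}$ gives $\Lambda\le\frac\pi2+\frac34\big(\frac1{3\pi}+\arctan\pi\big)<\frac83$. So the quotient of the first term in (\ref{eq:M}) by the second one is less than
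$$
\frac8{3\pi}\cdot\frac{\Gamma(2s-1)\Gamma(2s)}{\Gamma(2s-\frac12)^2}\cdot\frac{\Gamma(s)^2}{\Gamma(s+\frac12)^2}.
$$
The last two factors decrease in $s$, because $\Gamma'/\Gamma$ is concave and increasing. At $s=\frac54$ the whole expression equals $\Gamma(\frac54)^2/\Gamma(\frac74)^2$. This is less than $1$, as $\Gamma(\frac54)=0.906\ldots$ and $\Gamma(\frac74)=0.919\ldots$
\QED

\noindent{\bf Proof of Corollary \ref{C:integer}.}
If $n\ge4k$, then $M(\mathcal H_k)=+\infty$ and Theorem \ref{T:main} applies. If $2k<n<4k$, then $n\ge3$ and $k\ge\frac{n+1}4\ge s_n$, and Theorem \ref{T:threshold} applies.
\QED

\section{Additional remarks and problems}
\label{S:remarks}

We return to the integer case. A remark in the introduction of \cite{LY1} asserts that $\mathcal S_k^{\mathcal H_k}<\mathcal S_k$ for $2k+2\le n<4k$. This assertion is quoted in \cite{CC}, and it is used in \cite{LT} to obtain extremals in those dimensions (we refer to the arXiv versions). By Corollary \ref{C:integer} neither conclusion holds in that range. The results of those papers for $n\ge4k$ and for subcritical exponents are not affected.

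The discrepancy appears to come from a numerical factor in the bound on which the remark is based. That bound has the form of a quotient of the regular part of the Green function of the unit ball by its squared weighted $L^2$ norm. For $n=6$, $k=2$ the value given in \cite{LY1} is $\frac14$, which is below $\mathcal H_2=\frac9{16}$. However, in this case the Green function with pole at the origin is
$$
G=c_0(1-|x|^2)^2|x|^{-2},\qquad c_0=(16\pi^3)^{-1}.
$$
Its regular part at the origin is $-2c_0$, and $\int_{|x|<1}\big(\frac2{1-|x|^2}\big)^4G^2dx=\frac{c_0}2$. So the quotient has absolute value $4>\frac9{16}$, and it gives no strict inequality. In agreement with this, (\ref{eq:M}) and $\tanh\pi\tau\le\pi\tau$ give
$$
M_{6,2}\Big(\frac9{16}\Big)=\frac9{16}\int\limits_0^\infty\frac{\tanh\pi\tau}{\tau(\tau^2+\frac52)}\,d\tau-2\le\frac{9\pi^2}{16\sqrt{10}}-2<0.
$$

The case $n=7$, $k=2$ offers a check that does not use Lemma \ref{L:key}. Here $P(\sqrt L)-\mathcal H_2=L(L+b^2)$ with $b=\sqrt{5/2}$, and the elementary resolvent kernels of $\mathbb H^7$ give
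$$
\Phi_{\mathcal H_2}=\frac4{5\cosh^3\frac\rho2}\Big[3\coth^2\rho-1-e^{-b\rho}\Big(\frac32+3b\coth\rho+3\coth^2\rho\Big)\Big].
$$
Its values at $\rho=0^+,\frac12,1,2$ are approximately $1$, $0.98$, $0.85$, $0.40$.

\medskip

Next, let $s\in(0,1)$. The quadratic form of the regional fractional Laplacian on $\Rp$ coincides on $\mathcal C^\infty_0(\Rp)$ with $\E_{\gamma_s}$, where $\gamma_s=\frac1\pi\Gamma(2s)\sin\pi s$, see \cite[Section 3]{MN}. Frank, Jin and Xiong \cite{FJX} proved that the corresponding Sobolev constant is achieved if $n\ge4s$, $n\geq 2$ and $s\ne\frac12$. For related results, including the case $n=1$, see \cite{FJW,MN2}. In the low dimensions we obtain the following.

\begin{Proposition}
If $n=1$ and $\frac14<s<\frac12$, then $\Ss^{\gamma_s}$ is achieved. If $n\in\{2,3\}$, there is $\hat s_n\in(\frac n4,1)$ such that, for $\frac n4<s<1$, the constant $\Ss^{\gamma_s}$ is achieved if and only if $s<\hat s_n$.
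\end{Proposition}

\proof
If $n=1$, then $\gamma_s=P(i(\frac12-s))$. So $\beta=s$ and $C_{\gamma_s}=0$ in Lemma \ref{L:key}, and $M(\gamma_s)>0$ by (\ref{eq:key0}).

Let $n\in\{2,3\}$. The function
$$
\theta(s)=\frac{\gamma_s}{\Hs}=\frac{2^{2s-1}\sqrt\pi}{\Gamma(1-s)\Gamma(s+\frac12)}
$$
is strictly log-concave, with $\theta(\frac12)=1$, $\theta'(\frac12)=0$ and $\theta(1^-)=0$. Thus it decreases on $(\frac12,1)$. By the properties of (\ref{eq:m}), $m(s,\theta(s))$ decreases strictly and continuously on $(\frac n4,1)$, from $+\infty$ to a negative value. Theorem \ref{T:main} concludes the proof.
\QED

We do not know a closed form for $s_2$. A rough numerical evaluation of (\ref{eq:M}), not used above, gives $s_2\approx0.78$. We end with two questions that our method leaves open.

\medskip
\noindent
{\bf Problem 1.} {\em Assume $\lambda>0$ and $M(\lambda)>0$. Is the nontrivial nonnegative solution of (\ref{eq:PDE}) unique up to isometries of $\mathbb H^n$, as it is for $s=1$ by \cite{MS}?}

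\medskip
\noindent
{\bf Problem 2.} {\em Can (\ref{eq:PDE}) have sign-changing solutions if $\lambda>0$ and $M(\lambda)\le0$?}

\end{document}
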